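\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{fullpage,amsmath,amssymb,amsthm,cite,tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{protocol}{Protocol}[section]
\newcommand{\reach}{\rightsquigarrow}

\begin{document}

\title{A short proof of the characterization of positive-rate\\
key-cast (and secure multicast) with eavesdropping nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langberg and Effros characterized the acyclic networks in which a set of terminals can obtain a common key, or a message from a given source, that stays hidden from every single eavesdropping node.
We give a short proof of both characterizations.
Their condition on protected cut vertices is first restated as undirected connectivity among the ancestors of each terminal.
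Achievability then follows from one protocol, in which nodes enforce parity checks.
The converse follows by splicing, one terminal at a time, two executions that look alike to the eavesdropper.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A secret key held by several parties is the starting point for encryption, authentication, and many other distributed tasks.
In the \emph{key-cast} problem \cite{LE22}, such a key must be established over a noiseless network whose nodes hold independent random bits.
Unlike the message in secure network coding \cite{CY}, the key may be any function of these bits.
Optimal secure rates are hard to determine when the eavesdropper's access is non-uniform \cite{CHK}, so it is natural to ask first whether any positive rate is possible.

For one sender and one receiver, secrecy has long been tied to paths that ignore edge directions.
Franklin and Yung \cite{FY} studied this for partial broadcast, and Jain \cite{Jain} for wiretapped links.
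Renault, Renou, and Tomala \cite{RRT} showed that secret transmission is possible exactly when there is a directed path to the receiver and, among the nodes that can reach the receiver, an undirected path avoiding each adversarial coalition.
For many terminals, Sayyari and Langberg \cite{SL} give key rates against coalitions under connectivity assumptions.
Our subject is the work of Langberg and Effros \cite{LE}, which answers the following two questions for all acyclic networks.

\begin{question}[Secure multicast]
\label{q:1}
When can a source deliver a message to all terminals while every other non-terminal node, on its own, learns nothing about it?
\end{question}

\begin{question}[Secure key-cast]
\label{q:2}
When can the terminals obtain a common key while every non-terminal node, on its own, learns nothing about it, even if it contributes randomness to the key?
\end{question}

The answers in \cite{LE} are phrased in terms of \emph{protected cut vertices}.
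Achievability is proved there by splitting the network at its cut vertices, applying Menger's theorem and a rerouting argument to each piece, and chaining padding protocols.
The key-cast converse uses a separation lemma, five further claims, an induction over classes of sources, and an auxiliary network for eavesdroppers that are themselves sources.
We know of no other proof of the key-cast characterization.

We derive both characterizations from three short lemmas.
Say that $v$ is in the \emph{shadow} of $u$ if, for some terminal $d$, node $u$ separates $v$ from $d$ in the undirected graph formed by the ancestors of $d$.
Lemma~\ref{lem:shadow} shows that shadows describe exactly the unprotected cut vertices.

\noindent{\bf $\bullet$ Secure multicast.}
For each terminal, we label the edges among its ancestors with random bits, subject to one parity check per node.
Flipping the message together with the bits on an undirected path to the terminal preserves all checks, and no node off the path notices (Lemma~\ref{lem:parity} and Figure~\ref{fig:ex}(a)).
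This idea is known for one sender and one receiver: see \cite{Jain} and, for undirected networks, the flow protocols of \cite{MNS,Ando}.
Given Lemma~\ref{lem:shadow}, the single-terminal answer to Question~\ref{q:1} is essentially the criterion of \cite{RRT}.

\noindent{\bf $\bullet$ Secure key-cast.}
As in \cite{LE}, the key is a sum of source bits (Figure~\ref{fig:ex}(b)), and the same parity protocol delivers it.
The main simplification is in the converse.
Take two executions that give $u$ the same view.
Copying from one to the other the randomness that $u$ separates from a terminal $d$ changes neither the view of $u$ nor that of $d$, and so does not change the key.
Doing this for each terminal in turn shows that $u$ knows any key generated inside its shadow (Lemma~\ref{lem:splice}).
A single such step is the standard cut-and-paste argument of private computation \cite{CK,BJLM}, and Lemma~III.1 and Claim~IV.5 of \cite{LE} contain related separation and exchange arguments.
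Iterating over terminals, rather than over sources, removes the need to classify the sources or to treat an eavesdropping source separately.

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=stealth,font=\small,
  v/.style={circle,draw,inner sep=0pt,minimum size=6.5mm}]
\node[v] (s) at (0,-0.6) {$s$};
\node[v] (u) at (2,-0.6) {$u$};
\node[v] (d) at (4,-0.6) {$d$};
\node[v] (x) at (2,1) {$x$};
\draw[->,very thick] (x)--node[above left]{$a$}(s);
\draw[->,very thick] (x)--node[above right]{$a$}(d);
\draw[->] (s)--node[below]{$m+a$}(u);
\draw[->] (u)--node[below]{$m+a$}(d);
\node at (2,-2.1) {(a)};
\begin{scope}[xshift=6.5cm]
\node[v] (s1) at (0,1.4) {$s_1$};
\node[v] (s2) at (0,0) {$s_2$};
\node[v] (s3) at (0,-1.4) {$s_3$};
\node[v] (w1) at (1.5,0.6) {$w_1$};
\node[v] (w2) at (1.5,-0.6) {$w_2$};
\node[v] (u1) at (4,0.6) {$u_1$};
\node[v] (u2) at (4,-0.6) {$u_2$};
\node[v] (d2) at (6,1.4) {$d_2$};
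\node[v] (d1) at (6,-1.4) {$d_1$};
\draw[->] (s1)--(w1); \draw[->] (s2)--(w1);
\draw[->] (s2)--(w2); \draw[->] (s3)--(w2);
\draw[->] (w1)--node[below]{$m_1+m_2$}(u1);
\draw[->] (w2)--node[below]{$m_2+m_3$}(u2);
\draw[->] (u1)--(d1); \draw[->] (u2)--(d2);
\draw[->] (s1)--node[above]{$m_1$}(d2);
\draw[->] (s3)--node[below]{$m_3$}(d1);
\node at (3,-2.1) {(b)};
\end{scope}
\end{tikzpicture}
\caption{(a) Flipping $m$ and the bits on the bold path leaves the view of $u$ unchanged.
(b) Every source lies in the shadow of $u_1$ or of $u_2$, but no shadow contains all three. The key is $m_1+m_2+m_3$.}
\label{fig:ex}
\end{figure}

Section~\ref{sec:model} gives the model.
Section~\ref{sec:multi} proves the three lemmas and answers Question~\ref{q:1}, and Section~\ref{sec:key} answers Question~\ref{q:2}.
One form of the key-cast theorem in \cite{LE} refers to the particular protocol of that paper, and we verify that form in the Appendix.
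No result of \cite{LE} is used in our proofs.

\section{Model}
\label{sec:model}

The model is that of \cite{LE}. Sums of bits are taken modulo $2$.

\noindent{\bf $\bullet$ Networks:}
An instance is a finite directed acyclic graph $G=(V,E)$ with a nonempty set $D\subseteq V$ of terminals, which have no outgoing edges.
Node $v$ \emph{reaches} $w$ if there is a directed path, possibly of length zero, from $v$ to $w$.
A \emph{weak path} is a path in the underlying undirected graph.
For $d\in D$, let $G_d$ be the subgraph induced by the nodes that reach $d$.
Every edge entering a node of $G_d$ belongs to $G_d$.
Let $S^*$ be the set of nodes that reach all terminals.

\noindent{\bf $\bullet$ Codes:}
Each node $v$ holds private randomness $\omega_v$, and these variables are independent.
The \emph{view} of $v$ consists of $\omega_v$ and the messages on its incoming edges.
Nodes act in topological order.
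Each message leaving $v$ is a function of the view of $v$, with values in a finite alphabet of the designer's choice.
We may assume that each $\omega_v$ takes finitely many values, each with positive probability.\footnote{In \cite{LE} a node has unlimited uniform bits. Since alphabets are finite, these bits serve only to select one of finitely many local encoding or decoding rules (and, at a multicast source, the message). Take $\omega_v$ to be that selection.}
Thus every tuple $\omega=(\omega_v)_{v\in V}$ of such values, called an \emph{outcome}, has positive probability.
The view of a terminal $d$ depends only on the coordinates of $\omega$ in $G_d$.

\begin{definition}[Secure key-cast]
\label{def:key}
The key-cast rate is \emph{positive} if, for some code, there is a random variable $K$, uniform on a set of size at least two, that is a function of the view of each terminal and is independent of the view of each non-terminal node.\footnote{The view of an eavesdropper includes its own randomness, as stipulated in the footnote to Section~II of \cite{LE}. Otherwise a node with no incoming edges could simply choose the key.}
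\end{definition}

\begin{definition}[Secure multicast]
\label{def:multi}
The secure-multicast rate from $s\in V\setminus D$ is \emph{positive} if, for some code, a nonempty tuple $K$ of uniform bits generated at $s$ is a function of the view of each terminal and is independent of the view of each non-terminal node other than $s$.
\end{definition}

Questions~\ref{q:1} and~\ref{q:2} ask which instances satisfy Definitions~\ref{def:multi} and~\ref{def:key}, respectively.
A source must reach a terminal in order to send it anything, so, as is implicit in \cite{LE}, sources are always taken from $S^*$.

\section{Answering Question~\ref{q:1}}
\label{sec:multi}

\subsection{Preliminary definitions}

We first recall the notions used in \cite{LE}.

\begin{definition}[Protected cut vertex]
\label{def:protected}
Let $s$ reach the terminal $d$.
A node $u\notin\{s,d\}$ is a \emph{cut vertex} for $(s,d)$ if it lies on every directed path from $s$ to $d$.
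Write $v\reach w$ if $v$ reaches $w$ in $G-u$.
The cut vertex $u$ is \emph{protected} if, for some $\ell\ge1$, there are nodes $x_1,\dots,x_\ell$ and in-neighbors $y_1,\dots,y_\ell$ of $u$ such that, with $y_{\ell+1}=d$,
\begin{equation}
\label{eq:alt}
s\reach y_1,\qquad x_k\reach y_k,\qquad x_k\reach y_{k+1}\qquad(1\le k\le \ell).
\end{equation}
The directed paths in \eqref{eq:alt}, which may overlap or have length zero, form an \emph{alternating path}.
\end{definition}

\begin{definition}[Shadow]
For a non-terminal node $u$ and a terminal $d$, let $L_d(u)$ be the set of nodes $v$ of $G_d$ such that every weak path from $v$ to $d$ in $G_d$ contains $u$.
The \emph{shadow} of $u$ is $L(u)=\bigcup_{d\in D}L_d(u)$.
\end{definition}

If $u$ is not in $G_d$, then $L_d(u)$ is empty.
Otherwise, $L_d(u)$ consists of $u$ and the weak components of $G_d-u$ that do not contain $d$.

\begin{lemma}
\label{lem:shadow}
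Let $s$ reach the terminal $d$, and let $u\neq s$ be a non-terminal node.
Then $s\in L_d(u)$ if and only if $u$ is an unprotected cut vertex for $(s,d)$.
\end{lemma}

\begin{proof}
If $u$ is not a cut vertex, a directed path from $s$ to $d$ avoids $u$, so $s\notin L_d(u)$.
Assume then that $u$ is a cut vertex; in particular, $u$ reaches $d$.

If $u$ is protected, every node of the alternating path reaches $d$ or an in-neighbor of $u$, and hence lies in $G_d$.
So $s$ and $d$ are weakly connected in $G_d-u$, that is, $s\notin L_d(u)$.

Conversely, let $s=v_1,v_2,\dots,v_n=d$ be a weak path in $G_d-u$.
Let $v_{\ell+1}$ be its first node with $v_{\ell+1}\reach d$.
We have $\ell\ge1$ because $u$ is a cut vertex.
For $k\le\ell$, node $v_k$ reaches $d$, but only through $u$, so $v_k\reach y_k$ for some in-neighbor $y_k$ of $u$.
Let $x_k$ be the tail of the edge joining $v_k$ and $v_{k+1}$.
Then $x_k\reach v_k$ and $x_k\reach v_{k+1}$, which gives \eqref{eq:alt}.
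\end{proof}

\subsection{Statement of the multicast theorem}

\begin{theorem}[{\cite[Theorem~III.1 and Corollary~III.1]{LE}}]
\label{thm:multi}
Let $s\in S^*\setminus D$.
The secure-multicast rate from $s$ is positive if and only if, for each $d\in D$, all cut vertices for $(s,d)$ are protected.
\end{theorem}

The next two lemmas are stated for a set $S$ of sources, so that they serve for key-cast as well.

\subsection{The ``parity'' protocol}

\begin{protocol}[Parity protocol for a nonempty set $S\subseteq S^*\setminus D$]
\label{prot:parity}
Each $s\in S$ draws a uniform bit $m_s$. Put $m_v=0$ for $v\notin S$.
For every terminal $d$, each edge $e$ of $G_d$ carries a bit $b^d_e$, chosen so that
\begin{equation}
\label{eq:parity}
\sum_{e\text{ in }G_d,\ e\text{ enters or leaves }v} b^d_e=m_v
\qquad\text{for every node $v\ne d$ of $G_d$.}
\end{equation}
Such a node $v$ has at least one outgoing edge in $G_d$.
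It puts fresh uniform bits on all of these edges but one, fixed in advance, and sets the remaining bit to satisfy \eqref{eq:parity}.
\end{protocol}

\begin{lemma}
\label{lem:parity}
In Protocol~\ref{prot:parity}, every terminal can compute the uniform bit $K=\sum_{s\in S}m_s$.
If $u$ is a non-terminal node with $S\not\subseteq L(u)$, then $K$ is independent of the view of $u$.
\end{lemma}

\begin{proof}
Fix $d$ and add up the equations \eqref{eq:parity}.
The edges entering $d$ are counted once and all other edges twice, so the bits entering $d$ sum to $K$.

Each solution $(m,b)$ of the system \eqref{eq:parity}, taken over all $d$, arises from exactly one choice of the random bits.
Hence $(m,b)$ is uniform over the solutions.
Pick $s\in S\setminus L(u)$ and, for each $d$, a weak path $P_d$ from $s$ to $d$ in $G_d-u$.
Flip $m_s$ and, for each $d$, the bits $b^d_e$ with $e\in P_d$.
This preserves \eqref{eq:parity}: both sides flip at $s$, and two terms flip at each interior node of $P_d$.
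The view of $u$ is a function of $m_u$ and the bits on the edges at $u$, none of which is flipped.
We thus have a bijection of the solutions that preserves the view of $u$ and flips $K$.
So $K$ is uniform given any view of $u$.
\end{proof}

\subsection{The splicing lemma}

\begin{lemma}
\label{lem:splice}
In an arbitrary code, let $K$ be a function of the view of each terminal, and also a function of $(\omega_s)_{s\in S}$.
If $S\subseteq L(u)$, then $K$ is a function of the view of $u$.
\end{lemma}

\begin{proof}
Let the outcomes $\omega$ and $\omega'$ give $u$ the same view.
We must show that $K(\omega)=K(\omega')$.
Fix a terminal $d$, and form $\omega''$ from $\omega$ by copying the coordinates in $L_d(u)$ from $\omega'$.
We claim that this \emph{splice} changes neither the view of $u$ nor that of $d$.

If $u$ is not in $G_d$, nothing is copied.
Otherwise $u\in L_d(u)$ and $d\notin L_d(u)$, so it suffices to show the following:
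\begin{quote}
Under $\omega''$, the nodes in $L_d(u)$ have the same views as under $\omega'$, and the other nodes of $G_d$ have the same views as under $\omega$.
\end{quote}
We check this in topological order.
Each node $w$ of $G_d$ has the required private randomness by construction.
Consider an edge $(v,w)$; the statement already holds for $v$.
If both or neither of $v,w$ lie in $L_d(u)$, the edge therefore carries the required message.
If exactly one does, then $v$ or $w$ is $u$.
The view of $u$ determines all messages entering or leaving $u$, so the edge carries the same message under $\omega$ and $\omega'$, and again this is the required one.
This proves the claim.

Since $d$ decodes $K$, we get $K(\omega'')=K(\omega)$.
Since $\omega''$ and $\omega'$ still give $u$ the same view, we may splice again, for each remaining terminal in turn.
The final outcome has key $K(\omega)$ and agrees with $\omega'$ on $L(u)\supseteq S$.
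Hence $K(\omega)=K(\omega')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:multi}}

\begin{proof}
A terminal is never a cut vertex.
By Lemma~\ref{lem:shadow}, the condition of the theorem therefore says that $s\notin L(u)$ for every non-terminal $u\ne s$.
For {\bf achievability}, apply Lemma~\ref{lem:parity} with $S=\{s\}$.
For the {\bf converse}, if $s\in L(u)$ for such a node $u$, then Lemma~\ref{lem:splice} with $S=\{s\}$ shows that $u$ can compute any message of $s$ that all terminals decode.
\end{proof}

\section{Answering Question~\ref{q:2}}
\label{sec:key}

A lone terminal can draw its own key, so let $|D|\ge2$.
Then $S^*$ contains no terminal.

\subsection{Statement of the key-cast theorem}

For $S\subseteq S^*$ and $u\in V$, put
\[
S_u=\{s\in S\setminus\{u\} : \text{$u$ is an unprotected cut vertex for $(s,d)$ for some $d\in D$}\}.
\]

\begin{theorem}[{\cite[Theorem~IV.1 and Corollary~IV.1]{LE}}]
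\label{thm:key}
The following are equivalent.
\begin{enumerate}
\item[(a)] The key-cast rate is positive.
\item[(b)] There is a set $S\subseteq S^*$ with $S_u\ne S\setminus\{u\}$ for every $u\in V$.
\item[(c)] $S^*$ is nonempty and is not contained in the shadow of any non-terminal node.
\item[(d)] For some nonempty $S\subseteq S^*$, running Protocol~IV.1 of \cite{LE} for all pairs in $S\times D$, with a uniform bit $m_s$ at each $s\in S$, securely delivers the key $\sum_{s\in S}m_s$.
\end{enumerate}
\end{theorem}

Condition (b) is the combinatorial characterization of \cite[Corollary~IV.1]{LE}, with its clauses for $u\notin S$ and $u\in S$ written as one.
Condition (d) is that of \cite[Theorem~IV.1]{LE}.

\subsection{Proof of Theorem~\ref{thm:key}}

\begin{proof}
{\bf (b)$\Leftrightarrow$(c).}
For a terminal $u$, the inequality in (b) says that $S\ne\emptyset$.
For a non-terminal $u$, Lemma~\ref{lem:shadow} gives $S\cap L(u)=S_u\cup(S\cap\{u\})$, so the inequality says that $S\not\subseteq L(u)$.
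If some $S\subseteq S^*$ has these properties, then so does $S^*$.

{\bf Achievability, (c)$\Rightarrow$(a).}
Apply Lemma~\ref{lem:parity} with $S=S^*$.

{\bf Converse, (a)$\Rightarrow$(c).}
A node $v\notin S^*$ fails to reach some terminal, so changing $\omega_v$ alone changes neither the view of that terminal nor the key $K$.
Changing such coordinates one at a time shows that $K$ is a function of $(\omega_s)_{s\in S^*}$.
As $K$ is not constant, $S^*\ne\emptyset$.
If $S^*\subseteq L(u)$ for a non-terminal $u$, then $u$ can compute $K$ by Lemma~\ref{lem:splice}, contrary to secrecy.

This proves the combinatorial characterization.
Finally, (d)$\Rightarrow$(a) holds by definition, and (c)$\Rightarrow$(d) is checked in the Appendix by another flip of bits.
\end{proof}

\section{Conclusions and open problems}

Both characterizations of \cite{LE} follow from one dichotomy.
If a source lies outside the shadow of $u$, the parity protocol hides the key from $u$; if all sources lie inside it, no code does.
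Feasibility can thus be tested by one graph search for each pair $(u,d)$, and when it holds, $|D|$ bits per edge suffice for one key bit.

We leave open the characterization for colluding eavesdroppers.
The proof of Lemma~\ref{lem:parity} applies to a coalition $U$ whenever some source has a weak path to each $d$ in $G_d-U$.
This condition is no longer necessary, because a splice for $d$ may alter the view of a member of $U$ outside $G_d$.
In Figure~\ref{fig:ex}(b), the condition fails for $U=\{u_1,u_2\}$, yet the pair $(m_1+m_2,\,m_2+m_3)$ is independent of the key.

\appendix[The protocol of Langberg and Effros]

We describe Protocol~IV.1 of \cite{LE} and prove that (c) implies (d).

\noindent{\bf $\bullet$ The protocol for a pair $(s,d)$.}
Let $u_1,\dots,u_c$ be the cut vertices for $(s,d)$ in topological order, and put $u_0=s$, $u_{c+1}=d$, and $z_0=m_s$.
In stage $i=1,\dots,c+1$, node $u_{i-1}$ holds $z_{i-1}$ and draws a bit $r_i$.
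It sends the \emph{shares} $z_{i-1}+r_i$ and $r_i$ to $u_i$ along internally disjoint directed paths $R_i$ and $R_i'$, respectively.
If the edge $(u_{i-1},u_i)$ is the only path, it serves as $R_i$ and $r_i=0$.
Unless $u_i$ is a protected cut vertex, it sets $z_i=z_{i-1}$.

If $u_i$ is a protected cut vertex, fix an alternating path \eqref{eq:alt} for it, and choose $R_i$ to end with the edge $(y_1,u_i)$.\footnote{The required paths exist. Menger's theorem \cite{Menger} states that if $p$ reaches $q$, $(p,q)$ is not an edge, and no third node meets all directed $p$--$q$ paths, then two such paths are internally disjoint. It applies when $(u_{i-1},u_i)\notin E$, since such a third node would be a further cut vertex. When $(u_{i-1},u_i)\in E$, use that edge and any other path. Next, a path from $s$ through $(y_1,u_i)$ to $d$ contains a subpath $Q$ from $u_{i-1}$ to $u_i$ ending with $(y_1,u_i)$. If neither of the two paths ends with this edge, take the last node of $Q$ before $u_i$ that lies on one of them, and redirect that path along $Q$ from there.}
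Each $x_k$ draws a \emph{pad} $a_{i,k}$ and sends it to $y_k$ and $y_{k+1}$ along the alternating path.
Node $y_1$ adds $a_{i,1}$ to the share on $R_i$, and each $y_k$ with $2\le k\le\ell$ sends $a_{i,k-1}+a_{i,k}$ to $u_i$.
Adding these sums and the shares, $u_i$ obtains $z_i=z_{i-1}+a_{i,\ell}$.
The terminal receives the last pad of every such stage, so it recovers $m_s$ from $z_{c+1}$.
All pads and bits $r_i$ are drawn independently, and afresh for each pair.

\noindent{\bf $\bullet$ Proof of (c)$\Rightarrow$(d).}
Take $S=S^*$.
Every terminal recovers all $m_s$, and hence their sum.
Fix a non-terminal $u$ and choose $s\in S\setminus L(u)$; note that $s\ne u$.
Flip $m_s$.
This affects only the runs for the pairs $(s,d)$, and we compensate in each of them separately.
Node $u$ receives shares of stage $i$ only if it comes after $u_{i-1}$ and no later than $u_i$ in topological order, so it receives shares of at most one stage.
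\begin{itemize}
\item If $u=u_i$, then $u$ is protected by Lemma~\ref{lem:shadow}.
Flip all pads of stage $i$.
As the alternating path avoids $u$, these pads enter its view only through $z_{i-1}+r_i+a_{i,1}$ and the sums $a_{i,k-1}+a_{i,k}$, which are unchanged.
\item If $u$ is an interior node of $R_i$, flip $r_i$.
The only share that $u$ receives is $z_{i-1}+r_i$, which is unchanged.
\item Otherwise, nothing that $u$ receives in this run involves $m_s$.
\end{itemize}
Together, these flips form a bijection of the equally likely outcomes that preserves the view of $u$ and flips the key.
Hence the key is independent of the view of $u$. \hfill$\square$

\end{document}
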